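\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{{\mathbf C}}
\newcommand\Bn{{\mathbf B^n}}
\newcommand\pBn{{\partial\Bn}}
\newcommand\spr[1]{\langle#1\rangle}
\newcommand\Sz{_{\mathrm{Sz}}}
\newcommand\FF[3]{{}_2F_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}
\newcommand\FD[3]{FD_1\Big(\begin{matrix}#1\\#2\end{matrix}\Big|#3\Big)}

\begin{document}

\title[The $M$-harmonic Szeg\"o kernel]
{The $M$-harmonic Szeg\"o kernel from Cauchy's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By evaluating Cauchy's formula for the unit ball of $\CC^n$ at linear
combinations of two points, we get a short proof of the theorem of Engli\v s
and Youssfi which identifies the integral over the sphere of a product of four
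Cauchy-type kernels, with arbitrary complex exponents, as a hypergeometric
function of four variables. Both of their formulas for the $M$-harmonic
Szeg\"o kernel follow. The binomial series is the only hypergeometric identity
needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Let $\Bn$ be the unit ball of $\CC^n$, $n\ge1$, and $d\sigma$ the surface
measure on $\pBn$, of total mass $2\pi^n/\Gamma(n)$. The \emph{$M$-harmonic}
functions on $\Bn$ are those in the kernel of the Moebius-invariant Laplacian.
Their Hardy space consists of the integrals of functions
$g\in L^2(\pBn,d\sigma)$ against the \emph{invariant Poisson kernel}
$$ P(z,\zeta)=\frac{\Gamma(n)}{2\pi^n}\,
 \frac{(1-|z|^2)^n}{|1-\spr{z,\zeta}|^{2n}}, $$
the norm being that of $g$; see \cite[Chapters 3 and 4]{Ru} for background.
Evaluation at $z$ is thus the inner product of $g$ with $P(z,\cdot)$, so the
reproducing kernel of this space, the \emph{$M$-harmonic Szeg\"o kernel}, is
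\begin{equation}\label{KSz}
 K\Sz(z,w)=\int_\pBn P(z,\zeta)P(w,\zeta)\,d\sigma(\zeta).
\end{equation}
Its holomorphic counterpart is just a constant multiple of the Cauchy kernel
$(1-\spr{z,w})^{-n}$. The integral \eqref{KSz}, on the other hand, was
evaluated for $n\ge2$ only in 2022, by Engli\v s and Youssfi \cite{EY}; its
boundary singularity was then described by Blaschke and Engli\v s \cite{BE}.

To state the answer, write $(a)_k=a(a+1)\cdots(a+k-1)$. We will need the Gauss
function
$$ \FF{a,b}{c}{x}=\sum_{k=0}^\infty\frac{(a)_k(b)_k}{(c)_k}\frac{x^k}{k!} $$
and, in the notation of Karlsson adopted in \cite{EY}, the function
\begin{equation}\label{FD}
\begin{aligned}
&\FD{a,a',b_1,b_2}{c}{x_1,x_2,y_1,y_2}\\
&\qquad=\sum_{i_1,i_2,j_1,j_2=0}^\infty
 \frac{(a)_{i_1+i_2}(a')_{j_1+j_2}(b_1)_{i_1+j_1}(b_2)_{i_2+j_2}}
      {(c)_{i_1+i_2+j_1+j_2}}\,
 \frac{x_1^{i_1}x_2^{i_2}y_1^{j_1}y_2^{j_2}}{i_1!\,i_2!\,j_1!\,j_2!},
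\end{aligned}
\end{equation}
with all variables in the unit disc. The purpose of this note is to give a
simpler proof of the following main theorem of \cite{EY}.

\begin{theorem*}[Theorem~\ref{main}]
If $n\ge1$, $z,w\in\Bn$ and $\alpha,\beta,\gamma,\delta\in\CC$, then
\begin{align*}
&\int_\pBn(1-\spr{z,\zeta})^{-\alpha}(1-\spr{\zeta,z})^{-\beta}
 (1-\spr{w,\zeta})^{-\gamma}(1-\spr{\zeta,w})^{-\delta}\,d\sigma(\zeta)\\
&\hskip4em=\frac{2\pi^n}{\Gamma(n)}
 \FD{\alpha,\gamma,\beta,\delta}{n}{|z|^2,\spr{z,w},\spr{w,z},|w|^2}.
\end{align*}
\end{theorem*}

This is \cite[Theorem~2]{EY}, with a misprint corrected (see
Remark~\ref{misprint}). It gives $K\Sz$ as a single $FD_1$
(Corollary~\ref{cor}), and also as a finite sum of Gauss functions
(Theorem~\ref{finite}); these are Corollary~4 and Theorem~6 of \cite{EY}.
The other results of that paper, on boundary smoothness and on weighted
Bergman kernels, are not treated here.

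The proof in \cite{EY} rotates $z,w$ into a normal form and expands the
integral into a sixfold series. This is split in two, expanded once more, and
brought to the form \eqref{FD} by several changes of indices and the
Chu--Vandermonde formula, with separate provisions for $z=0$ and $n=1$. We
know of no other proof for general exponents. For
$\alpha=\beta=\gamma=\delta=n$ there are two more in
\cite[Remarks 5 and 9]{EY}: one verifies the differential equation and the
boundary values, and the other uses spherical harmonics and a ${}_4F_3$
summation of Bailey.

Our proof rests on one observation. Let $f(\zeta)$ be the product of the two
factors of the integrand that are holomorphic in $\zeta$. Then the integrals
which arise on expanding the other two factors are, by Cauchy's formula,
explicit multiples of the Taylor coefficients of $f(sz+tw)$ in $s$ and $t$;
and $f(sz+tw)$ is an elementary function of the four inner products in the
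theorem. So a single comparison of coefficients suffices, for all dimensions,
points and exponents at once, and no coordinates have to be chosen. The finite
sum for $K\Sz$, derived in \cite{EY} from transformation formulas for $FD_1$,
turns out to be another instance of the same theorem, after a Moebius change
of variable.

Reading off moments from a generating function is of course a classical
device. The closest earlier argument that we know is Morav\'\i k's \cite{Mo},
for the analogous integral on the real hyperbolic ball. He also passes to a
linear combination of the two points, by writing each factor as a Laplace
integral (for positive exponents), and then evaluates the spherical mean by a
Bessel function. On the complex ball, the case $w=0$ of the theorem is
essentially the computation in \cite[Proposition~1.4.10]{Ru}, and integrals
with three factors occur in the work of Liu \cite{Liu}.

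Section~\ref{sec2} lists the standard facts that we use. The proofs are in
Section~\ref{sec3}, and two by-products are recorded in Section~\ref{sec4}.

\section{Notation and preliminaries}\label{sec2}
Throughout, $\spr{z,w}=\sum_kz_k\overline w_k$, powers are given their
principal values, and $d\sigma_0:=\frac{\Gamma(n)}{2\pi^n}\,d\sigma$ is the
normalized surface measure. The binomial series will be used in the form
\begin{equation}\label{binom}
 (1-x-y)^{-a}=\sum_{i,j=0}^\infty(a)_{i+j}\frac{x^iy^j}{i!\,j!},
 \qquad a\in\CC,
\end{equation}
which converges absolutely and uniformly for $|x|+|y|\le r<1$.

\emph{Cauchy's formula} \cite[Theorem~3.2.4]{Ru} says that for $f$ holomorphic
near $\overline{\Bn}$,
\begin{equation}\label{cauchy}
 f(x)=\int_\pBn\frac{f(\zeta)\,d\sigma_0(\zeta)}{(1-\spr{x,\zeta})^n},
 \qquad x\in\Bn.
\end{equation}
Since $(1-\spr{x,\zeta})^{-n}=\sum_\mu(n)_{|\mu|}x^\mu\overline\zeta{}^\mu/\mu!$
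in multiindex notation, this merely restates the formula
$\int\zeta^\nu\overline\zeta{}^\mu\,d\sigma_0=\delta_{\nu\mu}\,\mu!/(n)_{|\mu|}$,
from which the computation in \cite{EY} starts as well.

The series \eqref{FD} is known to converge absolutely in the unit polydisc.
For completeness, here is the reason when $c\ge1$. If $A$ is a positive
integer and $|a|\le A$, then $|(a)_k|\le(A)_k\le(k+1)^Ak!$. Also
$(c)_N\ge N!$. So if $A$ bounds $|a|,|a'|,|b_1|,|b_2|$, a coefficient of
total degree $N$ in \eqref{FD} has modulus at most
\begin{equation}\label{bound}
 (N+1)^{4A}\binom{i_1+i_2}{i_1}\binom{j_1+j_2}{j_1}\Big/\binom N{i_1+j_1}
 \le(N+1)^{4A}.
\end{equation}
The terms may therefore be grouped at will. For instance, exchanging the names
of $i_2$ and $j_1$ gives
\begin{equation}\label{sym}
 \FD{a,a',b_1,b_2}{c}{x_1,x_2,y_1,y_2}=\FD{b_1,b_2,a,a'}{c}{x_1,y_1,x_2,y_2}.
\end{equation}

The remaining two facts are needed only for Theorem~\ref{finite}. Let $\phi_z$
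be the standard involutive automorphism of $\Bn$ with $\phi_z0=z$. By
\cite[Theorem~2.2.2]{Ru},
\begin{equation}\label{moeb}
 1-\spr{\phi_zx,\phi_zy}
 =\frac{(1-|z|^2)(1-\spr{x,y})}{(1-\spr{x,z})(1-\spr{z,y})},
 \qquad x,y\in\overline{\Bn}.
\end{equation}
The invariant Poisson integral commutes with automorphisms
\cite[Theorem~3.3.8]{Ru}; evaluated at the origin, this says that
\begin{equation}\label{change}
 \int_\pBn P(z,\zeta)g(\zeta)\,d\sigma(\zeta)
 =\int_\pBn g(\phi_z\zeta)\,d\sigma_0(\zeta),\qquad g\in C(\pBn).
\end{equation}

\section{The $M$-harmonic Szeg\"o kernel}\label{sec3}
\begin{theorem}\label{main}
If $n\ge1$, $z,w\in\Bn$ and $\alpha,\beta,\gamma,\delta\in\CC$, then
\begin{equation}\label{eqmain}
\begin{aligned}
&\int_\pBn(1-\spr{z,\zeta})^{-\alpha}(1-\spr{\zeta,z})^{-\beta}
 (1-\spr{w,\zeta})^{-\gamma}(1-\spr{\zeta,w})^{-\delta}\,d\sigma_0(\zeta)\\
&\hskip4em=\FD{\alpha,\gamma,\beta,\delta}{n}{x_1,x_2,y_1,y_2},
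\end{aligned}
\end{equation}
where $x_1=|z|^2$, $x_2=\spr{z,w}$, $y_1=\spr{w,z}$, $y_2=|w|^2$.
\end{theorem}

\begin{proof}
The function
$f(\zeta):=(1-\spr{\zeta,z})^{-\beta}(1-\spr{\zeta,w})^{-\delta}$ is
holomorphic near~$\overline{\Bn}$. The binomial series of the other two
factors converge uniformly on $\pBn$, so the integral in \eqref{eqmain} equals
\begin{equation}\label{moments}
 \sum_{i,j=0}^\infty(\alpha)_i(\gamma)_j\,m_{ij},\qquad
 m_{ij}:=\int_\pBn f(\zeta)\,
 \frac{\spr{z,\zeta}^i\spr{w,\zeta}^j}{i!\,j!}\,d\sigma_0(\zeta).
\end{equation}
Apply Cauchy's formula \eqref{cauchy} to $f$ at the point $sz+tw$, where
$|s|+|t|<1$, and expand both sides by \eqref{binom}:
\begin{align*}
 \sum_{i,j}(n)_{i+j}\,m_{ij}\,s^it^j
 &=f(sz+tw)=(1-sx_1-ty_1)^{-\beta}(1-sx_2-ty_2)^{-\delta}\\
 &=\sum_{i_1,i_2,j_1,j_2}(\beta)_{i_1+j_1}(\delta)_{i_2+j_2}
 \frac{x_1^{i_1}x_2^{i_2}y_1^{j_1}y_2^{j_2}}{i_1!\,i_2!\,j_1!\,j_2!}\,
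 s^{i_1+i_2}t^{j_1+j_2}.
\end{align*}
Comparing the coefficients of $s^it^j$, we get
$$ m_{ij}=\frac1{(n)_{i+j}}\sum_{\substack{i_1+i_2=i\\j_1+j_2=j}}
 (\beta)_{i_1+j_1}(\delta)_{i_2+j_2}
 \frac{x_1^{i_1}x_2^{i_2}y_1^{j_1}y_2^{j_2}}{i_1!\,i_2!\,j_1!\,j_2!}. $$
With these values, \eqref{moments} is the series \eqref{FD} defining the
right-hand side of \eqref{eqmain}.
\end{proof}

\begin{remark}\label{misprint}
In the arXiv version of \cite[Theorem~2]{EY}, the upper parameters are listed
as $\beta,\delta,\alpha,\gamma$, with the variables as above. By \eqref{sym},
that order of the parameters requires $\spr{z,w}$ and $\spr{w,z}$ to change
places. As a check, take $n=1$, $\alpha=\delta=-1$, $\beta=\gamma=0$: the mean
of $(1-z\overline\zeta)(1-\zeta\overline w)$ over the circle is
$1+z\overline w$, in agreement with \eqref{eqmain}, while the other order
gives $1+w\overline z$. The formulas for $K\Sz$ are not affected. \qed
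\end{remark}

Taking all four exponents equal to $n$ evaluates \eqref{KSz}.

\begin{corollary}\label{cor}
If $n\ge1$ and $z,w\in\Bn$, then
$$ K\Sz(z,w)=\frac{\Gamma(n)}{2\pi^n}(1-|z|^2)^n(1-|w|^2)^n
 \FD{n,n,n,n}{n}{|z|^2,\spr{z,w},\spr{w,z},|w|^2}. $$
\end{corollary}

Taking two of them equal to $-n$ instead leads to the finite sum.

\begin{theorem}\label{finite}
Let $n\ge1$, $z,w\in\Bn$, and put
$$ t_1=|z|^2,\quad t_2=\frac{|z|^2-\spr{w,z}}{1-\spr{w,z}},\quad
 t_3=\overline{t_2},\quad t_4=1-\frac{(1-|z|^2)(1-|w|^2)}{|1-\spr{z,w}|^2}. $$
Then
\begin{align*}
K\Sz(z,w)&=\frac{\Gamma(n)}{2\pi^n}\frac{(1-|w|^2)^n}{|1-\spr{z,w}|^{2n}}
 \sum_{i_1=0}^n\sum_{i_2,j_1=0}^{n-i_1}
 \frac{(-n)_{i_1+i_2}(-n)_{i_1+j_1}(n)_{i_2}(n)_{j_1}}
      {i_1!\,i_2!\,j_1!\,(n)_{i_1+i_2+j_1}}\\
&\hskip6em\times t_1^{i_1}t_2^{i_2}t_3^{j_1}\,
 \FF{n+i_2,n+j_1}{n+i_1+i_2+j_1}{t_4}.
\end{align*}
\end{theorem}

\begin{proof}
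Let $v:=\phi_zw$, so that $w=\phi_zv$. Formula \eqref{moeb} for the pairs
$(w,0)$ and $(w,w)$ shows that $t_2=\spr{v,z}$ and $t_4=|v|^2$. Dividing
\eqref{moeb} for $(v,\zeta)$ by \eqref{moeb} for $(v,0)$ gives
$$ \frac{1-\spr{w,\phi_z\zeta}}{1-\spr{w,z}}
 =\frac{1-\spr{v,\zeta}}{1-\spr{z,\zeta}}. $$
Hence, by \eqref{KSz} and \eqref{change} with $g=P(w,\cdot)$,
$$ K\Sz(z,w)=\frac{\Gamma(n)}{2\pi^n}\frac{(1-|w|^2)^n}{|1-\spr{z,w}|^{2n}}
 \int_\pBn\frac{|1-\spr{z,\zeta}|^{2n}}{|1-\spr{v,\zeta}|^{2n}}
 \,d\sigma_0(\zeta). $$
By Theorem~\ref{main} for the points $z,v$, with $\alpha=\beta=-n$ and
$\gamma=\delta=n$, and by \eqref{sym}, the last integral is
$$ \FD{-n,n,-n,n}{n}{t_1,t_2,t_3,t_4}. $$
In this series, the factor $(-n)_{i_1+i_2}(-n)_{i_1+j_1}$ vanishes unless
$i_2,j_1\le n-i_1$. Since $(n)_{k+j_2}=(n)_k(n+k)_{j_2}$, the sum over $j_2$ is
$$ \sum_{j_2=0}^\infty
 \frac{(n)_{i_2+j_2}(n)_{j_1+j_2}}{(n)_{i_1+i_2+j_1+j_2}}\frac{t_4^{j_2}}{j_2!}
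 =\frac{(n)_{i_2}(n)_{j_1}}{(n)_{i_1+i_2+j_1}}\,
 \FF{n+i_2,n+j_1}{n+i_1+i_2+j_1}{t_4}, $$
and the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec4}
\subsection{The Euler integral}
In \cite[Remark~3]{EY} it is noted that the integral in \eqref{eqmain}
resembles Karlsson's Euler-type integral for $FD_1$, but no way was seen of
deducing the theorem from the latter. Cauchy's formula provides the link. Let
$\alpha,\gamma>0$, $\alpha+\gamma<n$, and let $d\nu$ be the probability
measure on the triangle $s,t>0$, $s+t<1$ proportional to
$s^{\alpha-1}t^{\gamma-1}(1-s-t)^{n-\alpha-\gamma-1}\,ds\,dt$. Dirichlet's
integral gives $\int s^it^j\,d\nu=(\alpha)_i(\gamma)_j/(n)_{i+j}$, so by
\eqref{binom}
$$ (1-x)^{-\alpha}(1-y)^{-\gamma}=\int(1-sx-ty)^{-n}\,d\nu(s,t),
 \qquad|x|,|y|<1. $$
(This is the Feynman parameter formula, or a Dirichlet average in the sense of
Carlson \cite{Ca}.) Put $x=\spr{z,\zeta}$, $y=\spr{w,\zeta}$, multiply by
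$f(\zeta)$ and integrate over the sphere. By Fubini's theorem and
\eqref{cauchy}, the left-hand side of \eqref{eqmain} equals
$$ \int f(sz+tw)\,d\nu(s,t)
 =\int\frac{d\nu(s,t)}{(1-sx_1-ty_1)^\beta(1-sx_2-ty_2)^\delta}, $$
which is exactly the Euler-type integral in question.

\subsection{Weighted measures}
The only property of $d\sigma_0$ used in the proof of Theorem~\ref{main} was
\eqref{cauchy}. For $\lambda>-1$, the probability measure on $\Bn$
proportional to $(1-|\zeta|^2)^\lambda\,d\zeta$ satisfies \eqref{cauchy} with
the exponent $n+1+\lambda$ in place of $n$ \cite[Section~7.1]{Ru}. Hence
\eqref{eqmain} holds also for integrals over the ball against this measure,
the lower parameter of $FD_1$ becoming $n+1+\lambda$.

\begin{thebibliography}{9}

\bibitem{BE} P.~Blaschke, M.~Engli\v s:
\emph{$M$-harmonic Szeg\"o kernel on the ball},
available at \texttt{users.math.cas.cz/\string~englis/104.pdf}.

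\bibitem{Ca} B.~C.~Carlson:
\emph{Special functions of applied mathematics},
Academic Press, New York, 1977.

\bibitem{EY} M.~Engli\v s, E.-H.~Youssfi:
\emph{$M$-harmonic reproducing kernels on the ball},
arXiv:2208.07358 (2022).

\bibitem{Liu} C.~Liu:
\emph{Sharp Forelli--Rudin estimates and the norm of the Bergman projection},
J.~Funct. Anal. \textbf{268} (2015), 255--277.

\bibitem{Mo} M.~Morav\'\i k:
\emph{$H$-harmonic reproducing kernels on the ball},
Math. Scand. \textbf{132} (2026); arXiv:2510.11821.

\bibitem{Ru} W.~Rudin:
\emph{Function theory in the unit ball of $\CC^n$},
Springer, New York, 1980.

\end{thebibliography}

\end{document}
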